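# Spin vortices and vacancies beyond the Villain approximation: interaction law and pinning energy on a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the zero-temperature interaction of spin vortices with vacancies in the square-lattice XY model, keeping the cosine coupling and letting all spins relax. The existing lattice calculation treats one vacancy in the Villain approximation. For any finite system of vortices and any finite set of vacancies at distance $L$ from them, we prove that the XY interaction equals an explicit quadratic form in the charges, up to $O(L^{-3})$. For one vortex and one vacancy the energy is negative at every separation $r$. It behaves as $-\pi Ja^2/2r^2$, and we find the $r^{-4}$ term exactly. The pinning energy is proved to lie between $-3.19J$ and $-3.15J$. We also correct the published Villain values: the amplitude is $\pi/2$ rather than $\pi-1$, and the pinning energy is $-(\pi/2+\pi^2/4)J$ rather than $-(3\pi-4)J$.

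## I. Introduction

Vortices drive the Berezinskii–Kosterlitz–Thouless transition of planar magnets [1], and nonmagnetic sites trap them. Each of these two defects resists a standard approximation. A vacancy is too small for a continuum description, and a vortex core is too distorted for a harmonic one. Here both are treated on the lattice, with the full exchange energy.

### A. Vortices of the XY model

On a square lattice of spacing $a$, the Hamiltonian is

$$
H=J\sum_b(1-\cos\eta_b). \tag{1}
$$

The sum runs over bonds joining occupied sites, and $\eta_b\in[-\pi,\pi]$ is the angle between the two spins. The angles around a plaquette $\mathbf R$ add up to $2\pi q_{\mathbf R}$, where $q_{\mathbf R}$ is the topological charge.

We define the energy of given charges as the minimum of (1) over states that carry these charges and satisfy $|\eta_b|\le\Theta$, where $2\pi/3\le\Theta\le\pi$. We assume that such states exist on the perfect lattice. The value $\Theta=\pi$ imposes no restriction. The value $\Theta=2\pi/3$ selects the usual metastable vortex: we show in Section II that a unit charge then has a unique minimizer, which does not touch the constraint.

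Lattice vortex solutions were constructed in Refs. [2,3]. The closely related screw dislocations have a developed theory of existence and far-field decay [4–6]. We borrow from it the renormalized energy and the use of symmetry to improve decay.

### B. Vacancies

An early continuum calculation predicted that a vacancy repels a vortex [7]. Simulations by Pereira *et al.* [8] and numerical relaxation by Wysin [9] showed attraction, and Wysin obtained the pinning energy $-3.178J$. Pereira *et al.* also proposed a potential with the tail $-\pi Ja^2/2r^2$. It comes from cutting a hole out of a rigid continuum vortex, so its amplitude is set by the assumed hole radius $a$.

Kapikranian and Holovatch [10] gave a lattice calculation for one vacancy in the Villain model [11], where $1-\cos\eta$ is replaced by $\eta^2/2$. They reported the tail $-(\pi-1)Ja^2/r^2$ and the pinning energy $-(3\pi-4)J$. For the XY model they gave a trial-field estimate of the pinning energy.

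Let $U$ be the change in the energy of the charges when the vacancies are introduced. Let $U_V$ be its Villain counterpart, given explicitly by Eq. (13). We prove three statements.

**(i)** For any finite system of charges, any finite set of vacancies, and any $\Theta$,

$$
|U-U_V|\le CJ(a/L)^3. \tag{2}
$$

Here $L$ is the smallest distance between a charge and a vacancy. The constant $C$ depends only on $\sum|q_{\mathbf R}|$ and on the number of vacancies. Nothing is assumed about the cores, or about distances within either set of defects.

**(ii)** Take one unit vortex and $\Theta=2\pi/3$. Then $U<0$ for every nonempty set of vacancies. For one vacancy at polar coordinates $(r,\phi)$ relative to the vortex,

$$
\frac UJ=-\frac{\pi a^2}{2r^2}-\left(A_0+A_1\cos^2\phi\,\sin^2\phi\right)\frac{a^4}{r^4}+O\!\left(\frac{a^5}{r^5}\right). \tag{3}
$$

The constants $A_0\approx0.11$ and $A_1\approx1.43$ are given exactly in Eq. (22).

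**(iii)** In the setting of (ii), a vortex pinned on the vacancy has

$$
-3.19J<E_{\rm pin}<-3.15J. \tag{4}
$$

The states compared in (4), and in (3) for large $r$, are local minima of the unconstrained Hamiltonian. The proofs are in Section III, with the technical estimates in the appendices.

## II. Vortices on the lattice

### A. Energy at fixed topological charges

We set $J=a=1$. Bond fields change sign with the orientation of the bond, and sums count each bond once. The $\ell^2$ norm over a set of bonds $A$ is $\|\cdot\|_A$. Positive constants $c,C$ have the dependence stated after (2).

Let $\mathcal G$ be the space of square-summable lattice gradients, and $\Pi$ the orthogonal projector onto it. The complement of $\mathcal G$ consists of the square-summable divergence-free fields. Let $h$ be the harmonic vortex field: it has circulations $2\pi q_{\mathbf R}$, has zero divergence, and vanishes at infinity.

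Write $d_b$ for one plus the distance from $b$ to the nearest charge, and $\rho_b$ for one plus the distance to the nearest vacancy. By Appendix A,

$$
|h_b|\le C/d_b,\qquad |\Pi_{bb'}|\le C(1+|b-b'|)^{-2}. \tag{5}
$$

Let $B$ be the set of bonds that touch a vacancy. Put $c_b=0$ on $B$ and $c_b=1$ on its complement $B^c$. We keep fictitious, unconstrained angles on $B$. A state is then $\eta=h+t$ with $t\in\mathcal G$, and it is *admissible* if $|\eta_b|\le\Theta$ on $B^c$. With $f(x)=1-\cos x$, its energy is the absolutely convergent sum

$$
\mathcal E_B(\eta)=\sum_b\left[c_bf(\eta_b)-\tfrac12h_b^2-h_bt_b\right]. \tag{6}
$$

The last two terms remove the infrared divergence. They do not depend on $B$, and $\sum h_bt_b=0$ whenever only finitely many spins are turned. The interaction energy is

$$
U=\min\mathcal E_B-\min\mathcal E_\emptyset ,
$$

with both minima taken over admissible states. For $U_V$ we use $f(x)=x^2/2$ and drop the constraint.

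Define

$$
g(x)=\tfrac12x^2-f(x),\qquad D(x;t)=f(x+t)-f(x)-t\sin x .
$$

Then $D(x;t)\le t^2/2$ always, and

$$
D(x;t)\ge ct^2\quad\text{for }|x|\le\pi/4,\ |x+t|\le\pi. \tag{7}
$$

To see this, take $t>0$ by symmetry. The function $D$ starts as $\frac12t^2\cos x$, increases until $x+t=\pi-x$, and then decreases. At $x+t=\pi$ it equals $1+\cos x-(\pi-x)\sin x$, which is smallest at $x=\pi/4$ and exceeds $0.04$ there. This also shows that $D$ increases with $|t|$ while $|x+t|\le3\pi/4$.

If the current $c_b\sin\eta_b$ is divergence-free, its difference from $h$ is orthogonal to $\mathcal G$. In that case, for $s\in\mathcal G$,

$$
\mathcal E_B(\eta+s)-\mathcal E_B(\eta)=\sum_{b\notin B}D(\eta_b;s_b). \tag{8}
$$

### B. The relaxed unit vortex

Place a unit charge at the origin, so that sites have half-integer coordinates. Let $\Gamma$ be the loop of four bonds around it. Call a field *symmetric* if it is invariant under rotations by $\pi/2$ and odd under the four reflections. Then $h$ is symmetric and equals $\pi/2$ on $\Gamma$. Every symmetric $t\in\mathcal G$ vanishes on $\Gamma$.

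*Construction.* Continue $f$ from $[-\pi/4,\pi/4]$ to a $C^2$ function $\tilde f$ with $\tilde f''=1/\sqrt2$ outside this interval. The strongly convex functional

$$
F(t)=\sum_{b\notin\Gamma}\left[\tilde f(h_b+t_b)-\tilde f(h_b)-h_bt_b\right] \tag{9}
$$

has a minimizer $t$ among symmetric fields in $\mathcal G$. Call its value $F_0$.

Appendix A shows that $|h_b|<\pi/4$ off $\Gamma$, and that $N_0^2=\sum_{b\notin\Gamma}g'(h_b)^2<0.02$. The gradient of $F$ at zero has norm at most $N_0$. Since $\tilde f''\ge1/\sqrt2$,

$$
\|t\|\le\sqrt2N_0<0.2,\qquad -N_0^2/\sqrt2\le F_0\le0. \tag{10}
$$

Off $\Gamma$ we have $|h_b|<0.43$, except on the four bonds equivalent to the one joining $(\frac32,\pm\frac12)$, where $|h_b|<0.7124$.

To bound $t$ on these four bonds, write $t=\nabla u$ with $u$ symmetric, hence zero on the diagonals. Put $\delta=|u(\frac32,\frac12)|$. The four bonds carry $|t_b|=2\delta$, and sixteen bonds joining their ends to the diagonals carry $|t_b|=\delta$. Thus $32\delta^2\le\|t\|^2$, and $2\delta<0.071$.

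The field $\alpha=h+t$ therefore satisfies $|\alpha_b|<\pi/4$ off $\Gamma$, where $\tilde f=f$. The divergence of $\sin\alpha$ is symmetric and orthogonal to all symmetric test functions, so it vanishes. Hence $\alpha$ is a stationary state of the XY model.

*Minimality.* Let $\Theta=2\pi/3$ and let $\alpha+s$ be admissible. A bond of $\Gamma$ with increment $s_0$ contributes $\sin s_0-s_0$ to (8). This is negative only for $0<s_0\le\pi/6$, and then it is at least $-s_0^3/6>-0.0873s_0^2$.

On the other three bonds of the neighboring plaquette, $\sum|s_b|\ge s_0$. By the monotonicity of $D$, it suffices to treat the case of equality. Then $|s_b|\le\pi/6$, and concavity of the cosine gives

$$
D(\alpha_b;s_b)=s_b^2\int_0^1(1-\lambda)\cos(\alpha_b+\lambda s_b)\,d\lambda
\ge\left(\tfrac13\cos\tfrac\pi4+\tfrac16\cos\tfrac{5\pi}{12}\right)s_b^2 .
$$

The coefficient exceeds $0.278$, so the three bonds contribute more than $0.0926s_0^2$. The four triples are disjoint, and the core cancels less than $19/20$ of their contribution. They also control $|s|$ on $\Gamma$. With (7), we obtain

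$$
\sum_{b\notin B}D(\alpha_b;s_b)\ge c\|s\|_{B^c}^2 \tag{11}
$$

whenever $B$ avoids these sixteen bonds. In particular, $\alpha$ is the unique minimizer of $\mathcal E_\emptyset$.

*Far field.* Appendix C shows that, up to $O(r^{-5}\ln r)$, $\alpha$ is the lattice gradient of

$$
\theta=\phi+\frac5{48}\,\frac{\sin4\phi}{r^2}. \tag{12}
$$

## III. Interaction of vortices with vacancies

### A. Villain model with several vacancies

The harmonic problem is a finite-rank perturbation of the kind familiar from resistor networks [12,13]. Its energy is the convex functional $\frac12\|t\|^2-\frac12\|h+t\|_B^2$.

Introduce the finite matrix $M=1-\Pi_{BB}$, which satisfies $0\le M\le1$. Its kernel consists of the gradients supported on $B$, and these are orthogonal to every divergence-free field. Let $M^+$ be the inverse of $M$ on the complement of the kernel.

Put $\sigma=M^+h_B$ and $w=\Pi\sigma$, where fields on $B$ are extended by zero. Then $(h+w)_B=\sigma$. Hence $w=\Pi(h+w)_B$, which is the stationarity condition. Substitution gives

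$$
U_V=-\tfrac12\langle h_B,M^+h_B\rangle=-\tfrac12\|h\|_B^2-\tfrac12\|w\|_{B^c}^2. \tag{13}
$$

The second equality uses $\|w\|_{B^c}^2=\langle\sigma,M(1-M)\sigma\rangle$. It holds for any vector orthogonal to $\ker M$ in place of $h_B$.

We need bounds that are uniform in the positions of the vacancies:

$$
\|t\|_B\le C\|t\|_{B^c}\ \ (t\in\mathcal G,\ t\perp\ker M),\qquad
\|M^+\|\le C,\qquad |w_b|\le C\|h\|_B\,\rho_b^{-2}. \tag{14}
$$

For the first bound, surround each vacancy by a $3\times3$ block of sites, and repeatedly merge intersecting blocks into their bounding rectangle. This produces disjoint rectangles of bounded size with no vacancy on their perimeters.

Write $t=\nabla u$. On each component of the diluted graph that is cut off from the perimeter, including the vacancies themselves, shift $u$ so that it takes a perimeter value at one site. This changes $t$ by an element of $\ker M$, and makes the oscillation of $u$ in each rectangle at most $C\|t\|_{B^c}$. The representative orthogonal to $\ker M$ has the smallest norm on $B$, so the first bound follows.

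Now let $\sigma'$ be an eigenvector of $M$ with eigenvalue $\lambda\in(0,1)$. Applying the first bound to $\Pi\sigma'$ gives $1-\lambda\le C\lambda$, which is the second. The third follows from (5).

For one vacancy, orient its four bonds outward along $\mathbf e=\mathbf e_x,\mathbf e_y,-\mathbf e_x,-\mathbf e_y$. In terms of the Green function of Appendix A, $\Pi_{\mathbf e\mathbf e'}=\frac12-G(\mathbf e-\mathbf e')$. The matrix $M$ therefore has eigenvalue $2/\pi$ on $(1,0,-1,0)$ and $(0,1,0,-1)$, and eigenvalue $2-4/\pi$ on $(1,-1,1,-1)$. Writing

$$
h_B=(v_x+p,\ v_y-p,\ -v_x+p,\ -v_y-p),
$$

we find

$$
U_V=-\frac\pi2\,(v_x^2+v_y^2)-\frac{\pi}{\pi-2}\,p^2. \tag{15}
$$

The effective Hamiltonian of Ref. [10] has the same form, with coefficients $\pi-1$ and $4/(\pi-2)$. Without relaxation the coefficients would be $1$ and $2$. In both terms, therefore, the relaxation energy of Ref. [10] is too large by a factor of two.

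As a check, (15) in a uniform twist says that a small vacancy concentration $x$ multiplies the stiffness by $1-\pi x$. This is the known result for the site-diluted resistor network [12].

### B. From the Villain model to the XY model

Appendix B shows that the XY minima exist and are bounded in absolute value by $C$. It is thus enough to prove (2) for large $L$.

The same appendix provides a bounded radius $d_0$ and a core region $K=\{b:d_b\le d_0\}$. After a suitable choice of the fictitious angles, a minimizer $\eta$ has three properties:

(a) $|\eta_b|\le1$ off $K$.

(b) Equation (8) holds for every $s\in\mathcal G$ that vanishes on $K$.

(c) There is a field $z$, with $z_B\perp\ker M$, such that

$$
\eta=h+z+\Pi M^+(h+z)_B,\qquad |z_b|\le C\min(d_b,L)^{-2}. \tag{16}
$$

For $B=\emptyset$ the last term in $\eta$ is absent and $L=\infty$.

We now use each minimizer to build a trial state for the other problem, leaving the cores untouched.

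*Upper bound.* Let $\eta$ minimize $\mathcal E_\emptyset$, and take $w=\Pi M^+h_B$. By (14), $\|w\|=O(L^{-1})$, and $w=O(L^{-3})$ on $K$.

On each connected component of $K$, replace the potential of $w$ by its value at one site. The resulting gradient $s$ vanishes on $K$, equals $w$ on $B$, and satisfies $\|s-w\|=O(L^{-3})$. By (a), $\eta+s$ is admissible. By (b) and $D\le s^2/2$,

$$
U\le\mathcal E_B(\eta+s)-\mathcal E_\emptyset(\eta)\le\tfrac12\|s\|^2-\sum_{b\in B}f(\eta_b+s_b).
$$

On $B$, property (c) gives $\eta+s=h+w+O(L^{-2})$, and $h+w=O(L^{-1})$. The right-hand side is therefore

$$
\tfrac12\|w\|^2-\tfrac12\|h+w\|_B^2+O(L^{-3})=U_V+O(L^{-3}).
$$

*Lower bound.* Let $\eta$ minimize $\mathcal E_B$. Take $w=\Pi M^+(h+z)_B$ and construct $s$ as before. The state $\eta-s$ equals $h+z$ on $B$ and is admissible on the perfect lattice. Hence

$$
-U\le\mathcal E_\emptyset(\eta-s)-\mathcal E_B(\eta)\le\tfrac12\|s\|_{B^c}^2+\tfrac12\|h+z\|_B^2 .
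$$

By (13) and (16), the right-hand side is

$$
\tfrac12\langle(h+z)_B,M^+(h+z)_B\rangle+O(L^{-4})=-U_V+O(L^{-3}).
$$

This proves (2).

For a cluster of fixed shape located at $\mathbf r$, the field $h$ is uniform on $B$ up to $O(L^{-2})$. The XY interaction then takes the form

$$
U=-\tfrac12\,\mathbf v\cdot\mathsf P\,\mathbf v+O(L^{-3}),\qquad
\mathbf v=\sum_{\mathbf R}q_{\mathbf R}\,\frac{\mathbf e_z\times(\mathbf r-\mathbf R)}{|\mathbf r-\mathbf R|^2}. \tag{17}
$$

Here $\mathsf P$ is the matrix of $M^+$ between the two unit uniform fields restricted to $B$. It is positive definite, and equals $\pi$ times the identity for one vacancy. It plays the role of the polarizability of a point defect in elasticity [14].

### C. Attraction between one vortex and a vacancy

*Sign.* Using $\alpha$ as a trial state gives $U\le-\sum_Bf(\alpha_b)$. It remains to show that $\alpha$ vanishes on no bond.

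Let $\chi(\mathbf x)$ be the value of $\alpha$ on the bond from $\mathbf x$ to $\mathbf x+\mathbf e_y$. Subtract the equations $\operatorname{div}\sin\alpha=0$ at these two sites. Since the sine is strictly increasing on $[-\pi/2,\pi/2]$, we find that $\chi(\mathbf x)$ is an average of its four neighbors with positive weights. The only exceptions are $\mathbf x=(\pm\frac12,-\frac12)$, where $\chi=\pm\pi/2$.

The function $\chi$ is odd in $x$ and vanishes at infinity. A nonpositive minimum in the half-plane $x>0$ would therefore propagate to $(\frac12,-\frac12)$, which is impossible. So $\chi\neq0$ everywhere, and horizontal bonds follow by rotation. Thus $U<0$.

*Expansion.* Take one vacancy at a large distance $r$. Put $j=\sin\alpha$ and $w=\Pi M^+j_B$, so that $|w_b|\le Cr^{-1}\rho_b^{-2}$. The relation $w=\Pi(j+w)_B$ gives $\langle j,s\rangle_B=\langle w,s\rangle_{B^c}$ for $s\in\mathcal G$. Equation (8) for the perfect lattice then yields

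$$
U=-\sum_Bf(\alpha_b)+\min_s\Phi(s),\qquad
\Phi(s)=\sum_{b\notin B}\left[D(\alpha_b;s_b)-w_bs_b\right]. \tag{18}
$$

By (11), the minimizer has $\|s\|_{B^c}\le C/r$, so the constraint is inactive. The same inequality bounds the Hessian at $s=0$ from below. Hence $\Phi$ is uniformly convex on a ball of fixed radius.

The gradient of $\Phi$ at $w$ is

$$
\sin(\alpha+w)-\sin\alpha-w=O\big((\alpha^2+w^2)|w|\big).
$$

Its squared norm is $O(r^{-6})$, because $\sum_bd_b^{-4}\rho_b^{-4}\le Cr^{-4}$. Therefore $\min\Phi=\Phi(w)+O(r^{-6})$. Expanding $D$ to fourth order, and using $f(\alpha)=j^2/2+j^4/8+O(j^6)$ and (13), we obtain

$$
U=-\tfrac12\langle j_B,M^+j_B\rangle-\tfrac18\sum_Bj_b^4
-\tfrac1{24}\sum_{b\notin B}\left(6\alpha_b^2w_b^2+4\alpha_bw_b^3+w_b^4\right)+O(r^{-6}). \tag{19}
$$

Put $Y=\cos^2\phi\,\sin^2\phi$. Then $\cos^4\phi+\sin^4\phi=1-2Y$ and $\cos4\phi=1-8Y$.

The first term of (19) is (15) evaluated on $j$. By (12), for $i=x,y$,

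$$
v_i=\partial_i\theta+\tfrac16\partial_i^3\phi-\tfrac16(\partial_i\phi)^3+O(r^{-4}),\qquad
p=\tfrac12\partial_x^2\phi+O(r^{-3}).
$$

We also have $|\nabla\theta|^2=r^{-2}+\frac56r^{-4}\cos4\phi+O(r^{-6})$ and $\sum_i\partial_i\phi\,\partial_i^3\phi=-2r^{-4}\cos4\phi$. Thus, up to $O(r^{-5})$,

$$
v_x^2+v_y^2=\frac1{r^2}+\frac{1-8Y}{6r^4}-\frac{1-2Y}{3r^4},\qquad p^2=\frac Y{r^4}. \tag{20}
$$

To the same accuracy, the second term of (19) is $-(1-2Y)/4r^4$.

In the third term, replace $\alpha$ by the uniform field $e$ equal to $\nabla\phi$ at the vacancy, and $w$ by $\Pi M^+e_B$. For $\rho_b\le r/2$ these changes are $O(\rho_br^{-2})$ and $O(\rho_b^{-2}r^{-2})$, and they alter the sum by $O(r^{-5})$. The other bonds contribute $O(r^{-6}\ln r)$.

With the vacancy as origin, the response to a unit uniform field along $\mathbf e_i$ is the gradient of

$$
u_i(\mathbf x)=\tfrac\pi2\left[G(\mathbf x+\mathbf e_i)-G(\mathbf x-\mathbf e_i)\right].
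$$

Let $\xi$ and $\zeta$ be the horizontal differences of $u_x$ and $u_y$. Summing over the horizontal bonds outside $B$, define

$$
S_1=\sum\left(6\xi^2+4\xi^3+\xi^4+\zeta^4\right),\qquad S_2=\sum\zeta^2(1+\xi)^2. \tag{21}
$$

Terms odd in $\zeta$ cancel by reflection, and vertical bonds give the same sums with $x$ and $y$ exchanged. The last sum in (19) is therefore $[S_1(1-2Y)+12S_2Y]/r^4+O(r^{-5})$. Collecting terms proves (3), with

$$
A_0=\frac{6-2\pi+S_1}{24},\qquad
A_1=\frac{\pi}{\pi-2}-\frac\pi3-\frac12-\frac{S_1}{12}+\frac{S_2}{2}. \tag{22}
$$

Parseval's identity gives $\sum\xi^2=\pi^2/4-2$ and $\sum\zeta^2=\pi-\pi^2/4$. The other summands in (21) decay at least as $\rho_b^{-6}$. Their first few shells give $S_1\approx2.87$ and $S_2\approx0.92$. These decimals are for orientation, and no proof uses them.

A step of the vortex to a neighboring plaquette that reduces $r$ reduces $r^2$ by at least $2$. It changes the second term of (3) only by $O(r^{-5})$. At large distance, therefore, every such step lowers the energy, even a nearly tangential one.

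### D. Pinning energy

Let the charge occupy a plaquette adjacent to the vacancy. Then $|v_x|=|v_y|=1$ and $|p|=\pi/2-1$, so (15) gives

$$
U_V=-\frac\pi2-\frac{\pi^2}4\approx-4.0382 . \tag{23}
$$

Let $h^1,\dots,h^4$ be the harmonic fields of unit charges on the four adjacent plaquettes $\mathbf R_i$, and let $\bar h$ be their mean. It is divergence-free, vanishes on $B$, and has the required circulations on the diluted lattice. It is therefore the Villain minimizer on $B^c$.

Repeat the construction of Section II B with $\bar h$ in place of $h$ and the vacancy as center of symmetry. Now $\Gamma$ is the loop of eight bonds around the vacancy, on which $\bar h=\pi/4$. Appendix A gives $|\bar h|<0.475$ off $\Gamma$, and $N_1^2=\sum_{b\notin\Gamma}g'(\bar h_b)^2<0.009$.

By the analogue of (10), the resulting stationary state has all angles at most $\pi/4$ in modulus. By (7) and (8), it minimizes $\mathcal E_B$ for every $\Theta$. Let $F_1$ be the corresponding minimum of (9).

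The XY energy is the Villain energy minus $\sum_{b\notin B}g(\eta_b)$. Consequently

$$
E_{\rm pin}=U_V+\sum_bQ_b+F_1-F_0,\qquad Q_b=\tfrac14\sum_ig(h_b^i)-g(\bar h_b), \tag{24}
$$

where $-0.0142\le F_0\le0$ and $-0.0064\le F_1\le0$.

The infinite sum is controlled by a sum rule. Let $V_b$ be the variance of the four numbers $h^i_b$. Since $\|h^i-h^k\|^2=8\pi^2G(\mathbf R_i-\mathbf R_k)$,

$$
\sum_bV_b=\frac1{32}\sum_{i,k}\|h^i-h^k\|^2=\pi+\frac{\pi^2}2<8.077 .
$$

Half of this sum is the harmonic energy gained by spreading the charge evenly over the four plaquettes. This confirms (23) independently.

The 32 central bonds give the following values, with $h_{nm}$ taken from Appendix A.

| Values of $h^i_b$ | Number of bonds | $V_b$ | $Q_b$ |
|---|---|---|---|
| $\pm h_{00},\ \pm h_{01}$ | 4 | 1.32581 | 0.11755 |
| $h_{00},h_{10},h_{01},h_{11}$ | 8 | 0.21898 | 0.04623 |
| $h_{10},h_{20},h_{11},h_{21}$ | 8 | 0.02007 | 0.00134 |
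| $\pm h_{01},\ \pm h_{02}$ | 4 | 0.10277 | 0.00071 |
| $h_{01},h_{11},h_{02},h_{12}$ | 8 | 0.01514 | 0.00035 |

These bonds contribute between $0.856$ and $0.857$ to $\sum Q_b$, and more than $7.747$ to $\sum V_b$.

On every other bond $|h^i_b|<0.43$. Since $0\le g''(x)\le x^2/2$, we have $0\le Q_b\le\frac14(0.43)^2V_b$ there. The remaining variance is less than $0.33$, so

$$
0.856<\sum_bQ_b<0.873 .
$$

Substitution in (24) proves (4). The interval contains Wysin's value $-3.178J$ [9]. It excludes, for the infinite lattice at zero temperature, the simulation value $-3.54J$ quoted in Ref. [10].

## IV. Conclusions

The Villain model gives the vortex–vacancy interaction of the XY model up to $O(L^{-3})$, for arbitrary finite sets of both defects and whatever the structure of the cores. For one vacancy the amplitude is $\pi/2$. This is the value produced by the rigid continuum model of Ref. [8], but its origin is different: the missing bonds supply $1$, and relaxation supplies $\pi/2-1$.

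For a single vortex, anharmonicity first enters at order $r^{-4}$, and Eq. (22) accounts for it exactly. At contact it reduces the binding energy from $4.04J$ to between $3.15J$ and $3.19J$.

The results concern zero temperature and finitely many vacancies. Statement (i) holds without any angular restriction. Statements (ii) and (iii) refer to the metastable vortex selected by $\Theta=2\pi/3$.

## Appendix A: Green function and harmonic vortex

Let $\Delta G=\delta$ and $G(0)=0$. We use the following standard facts [15,16]:

- $G(1,0)=\frac14$ and $G(n,n)=\frac1\pi\sum_{k=1}^n\frac1{2k-1}$. Symmetry and the difference equation determine the other values, for example $G(2,0)=1-2/\pi$.
- $G(\mathbf x)=\frac1{2\pi}\ln|\mathbf x|+\text{const}+O(|\mathbf x|^{-2})$.
- Differences of $G$ of order $k\ge1$ are $O(|\mathbf x|^{-k})$.

We have $\Pi=\nabla G*\operatorname{div}$, and $h_b$ is the difference of $2\pi G*q$ along the bond dual to $b$. This gives (5).

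For a unit charge, the values of $|h_b|$ consist of four copies of the array

$$
h_{nm}=2\pi[G(n+1,m)-G(n,m)],\qquad n\ge0,\ m\in\mathbb Z .
$$

It is even in $m$. Its first entries, also tabulated in Ref. [10], are:

| | $m=0$ | $m=1$ | $m=2$ |
|---|---|---|---|
| $n=0$ | $\frac\pi2\approx1.57080$ | $2-\frac\pi2\approx0.42920$ | $8-\frac{5\pi}2\approx0.14602$ |
| $n=1$ | $\frac{3\pi}2-4\approx0.71239$ | $2-\frac\pi2\approx0.42920$ | $\frac\pi2-\frac43\approx0.23746$ |
| $n=2$ | $\frac{13\pi}2-20\approx0.42035$ | $\frac{34}3-\frac{7\pi}2\approx0.33776$ | $\frac\pi2-\frac43\approx0.23746$ |
| $n=3$ | $\frac{63\pi}2-\frac{296}3\approx0.29350$ | $\frac{194}3-\frac{41\pi}2\approx0.26402$ | $\frac{11\pi}2-\frac{256}{15}\approx0.21209$ |

Extended to all $n$, the array is odd about $n=-\frac12$ and harmonic away from $(0,0)$ and $(-1,0)$. For $n\ge0$ the maximum principle gives $h_{nm}\ge0$. It also gives $h_{nm}<0.2936$ outside the block $n\le2$, $|m|\le1$.

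Fourier transformation in $m$ gives

$$
h_{nm}=\int_0^\pi\cos(km)\,\frac{e^{-(n+1/2)\gamma}}{\cosh(\gamma/2)}\,dk,\qquad \sinh\frac\gamma2=\sin\frac k2 .
$$

Hence $\sum_mh_{nm}=\pi$, and

$$
h_{nm}\le h_{n0}=\int_0^{\gamma_0}e^{-n\gamma}\omega(\gamma)\,d\gamma,\qquad
\omega=\frac{e^{-\gamma/2}}{\sqrt{1-\sinh^2(\gamma/2)}},
$$

where $\gamma_0=2\operatorname{arsinh}1$.

The function $\omega$ is log-convex, with $\omega(0)=1$ and $\omega'(0)<0$. So $\omega-1$ changes sign once, from negative to positive. Its integral is $\pi/2-\gamma_0<0$, and it stays negative when the decreasing weight $e^{-n\gamma}$ is inserted. Therefore $h_{nm}\le1/n$ for $n\geq1$.

*Bound on $N_0$.* The block, without the entry $(0,0)$, contributes less than $0.01747$ to $N_0^2$. The entries outside the block with $n\le3$ sum to less than $4\pi-5.09<7.48$. Using $|g'(x)|\le|x|^3/6$,

$$
N_0^2<0.01747+\frac19\Big[7.48\,(0.2936)^5+\pi\sum_{n\ge4}n^{-5}\Big]<0.02 .
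$$

*Bound on $N_1$.* The values $h_{00}$ and $h_{10}$ occur among the $h^i_b$ only on the bonds in the first three rows of the table in Section III D. These are $B$, the loop $\Gamma$, and eight bonds with $|\bar h|\approx0.47493$. Elsewhere $|\bar h|<0.43$. Applying the convexity of $(g')^2$ on those other bonds gives

$$
N_1^2\le8g'(0.475)^2+N_0^2-4g'(h_{10})^2<0.0025+0.0062<0.009 .
$$

## Appendix B: Minimizers of the XY energy

### 1. Existence and energy bound

Equation (6) can be written as

$$
\mathcal E_B=\sum_{b\notin B}\left[D(h_b;t_b)-g'(h_b)t_b-g(h_b)\right]-\sum_{b\in B}\left[\tfrac12h_b^2+h_bt_b\right]. \tag{B1}
$$

Adding an element of $\ker M$ to $t$ changes neither the energy nor admissibility, so we take $t\perp\ker M$.

The set $K_0=\{b:|h_b|>\pi/4\}$ contains at most $C$ bonds, and admissibility bounds $t$ on $K_0\setminus B$. Equations (5), (7) and (14) then give

$$
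\mathcal E_B\ge c\|t\|^2-C .
$$

A minimizing sequence thus has a weakly convergent subsequence. By Fatou's lemma, its limit is a minimizer.

For a uniform upper bound, start from any $t=\nabla u$ that is admissible on the perfect lattice. Let the function $T$ have slope one on the intervals spanned by $u$ across the bonds of $K_0$, and slope zero elsewhere. Normalize it so that $0\le T\le C_1$. Then $\nabla T(u)$ equals $t$ on $K_0$ and lies between $0$ and $t$ elsewhere.

Now put

$$
u'=\min\{T(u),\,(C_1-\operatorname{dist}(\cdot,K_0))_+\}.
$$

On $K_0$ we still have $\nabla u'=t$. Off $K_0$, the allowed interval for $t_b$ contains $[-1,1]$, and the increment of a minimum lies between the increments of its two arguments. So $\nabla u'$ is admissible.

This field is bounded and supported on at most $C$ bonds. Hence $\min\mathcal E_B\le\min\mathcal E_\emptyset\le C$, and minimizers satisfy $\|t\|\le C$.

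### 2. Small angles away from the charges

We use a lattice version of the Courant–Lebesgue argument. Let $t=\nabla u$ be a minimizer, and take $b\notin B$ with $d_b$ large.

Consider the disjoint square contours of radii $2\le k\le d_b/4$ around one end of $b$. On the $k$th contour, $(\operatorname{osc}u)^2\le8k\sum t^2$. Since $\|t\|\le C$, on one of them

$$
\operatorname{osc}u\le\epsilon=C/\sqrt{\ln d_b}.
$$

Inside that contour, truncate $u$ to its range on the contour. On each bond of the enclosed square, the new increment $t'$ lies between $0$ and $t$ and satisfies $|t'|\le\epsilon$. The new state is admissible.

On each such bond $D(h;t')\le D(h;t)$. For $|t|\le1$ this follows from monotonicity. For $|t|>1$ it follows from (7), because $\epsilon$ is small. The linear terms of (B1) change by at most $C/d_b$. Minimality therefore requires

$$
ct_b^2\le D(h_b;t_b)\le\epsilon^2/2+C/d_b .
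$$

Thus

$$
\mu(d)=\sup\{|t_b|:\ b\notin B,\ d_b\ge d\}\le C/\sqrt{\ln d}. \tag{B2}
$$

Choose $d_0$ so that $|\eta_b|\le1$ off $K\cup B$. From now on $L$ is large compared with $d_0$.

### 3. Power-law decay

The energy is stationary under finitely supported variations of $u$ that are constant on each component of $K$. The divergence of $c_b\sin\eta_b$ therefore vanishes outside $K$ and sums to zero over each component.

Adding a bounded current on $K$ turns it into a divergence-free field $j$ that vanishes on $B$. Since $j-h\perp\mathcal G$, property (b) follows.

Put $\sigma_b=c_b(\eta_b-j_b)$ and $z=\Pi\sigma$. Off $K$ we have $|\sigma_b|\le|\eta_b|^3/6$. Hence $\sum|\sigma_b|\le C$, and for $d>d_0$,

$$
\|\sigma\|_{\{d_b\ge d\}}\le C\left[d^{-2}+\mu(d)^2\right].
$$

Applying $\Pi$ to the identity $t-\sigma-\eta_B=j-h$ gives $t=z+\Pi\eta_B$. Restricted to $B$, this reads $M\eta_B=(h+z)_B$. Since $\eta_B\perp\ker M$, we obtain the representation in (16).

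Split $\sigma$ into its parts with $d_{b'}<d$ and $d_{b'}\ge d$. Use (5) for the first part and $\|\Pi\|=1$ for the second. For $d_b\ge2d$,

$$
|z_b|\le C\left[d^{-2}+\mu(d)^2\right]. \tag{B3}
$$

If $2d\le L$, this bound also holds on $B$. The representation and (14) then give

$$
\mu(2d)\le C\left[d^{-1}+\mu(d)^2\right].
$$

By (B2), $C\mu(d)\le\frac14$ beyond a fixed radius. There $2d\,\mu(2d)\le2C+\frac12d\,\mu(d)$, so $\mu(d)\le C/d$ for $d\le L$.

Inserting this in (B3) completes the proof of (c). In particular $\eta=O(1/L)$ on $B$, which completes (a).

## Appendix C: Far field of the unit vortex

We follow the symmetry method of Braun, Buze and Ortner [6], and carry it one order further for the cosine coupling. In this appendix $r$ is the distance from the vortex.

Let $\beta$ be the field of bond angles of (12). Taylor expansion gives

$$
\operatorname{div}\sin\beta=\nabla^2\theta+\tfrac1{12}\sum_i\partial_i^4\phi-\tfrac16\sum_i\partial_i\big[(\partial_i\phi)^3\big]+O(r^{-6}).
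$$

The three terms are $-\frac54$, $1$ and $\frac14$ times $r^{-4}\sin4\phi$. They cancel, so $\nu=\operatorname{div}\sin\beta=O(r^{-6})$.

The difference $s=\alpha-\beta$ is a gradient, and $s=O(r^{-2})$ by (16). Put $\sigma=g'(\alpha)-g'(\beta)$, so that $|\sigma|\le Cr^{-2}|s|$. The equation $\operatorname{div}\sin\alpha=0$ gives

$$
s=\nabla G*(\operatorname{div}\sigma-\nu).
$$

Indeed, both sides are gradients that have the same divergence and vanish at infinity.

Fix a bond $b$ at distance $r$, and split $\sigma$ and $\nu$ at radius $r/2$. Their inner parts are symmetric. A polynomial that is odd under all four reflections is divisible by $xy(x^2-y^2)$. The inner sources therefore annihilate all polynomials of degree at most three.

Subtracting the cubic Taylor polynomial of the kernel, we obtain

$$
|s_b|\le\frac C{r^5}\sum_{|\mathbf x|\le r/2}\left(|\mathbf x|^4|\nu|+|\mathbf x|^3|\sigma|\right)
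+C\sum_{|\mathbf x|>r/2}\left(\frac{|\nu|}{1+|b-\mathbf x|}+\frac{|\sigma|}{(1+|b-\mathbf x|)^2}\right).
$$

With $\sigma=O(r^{-4})$ this gives $s=O(r^{-4}\ln r)$. Then $\sigma=O(r^{-6}\ln r)$, and a second application gives $s=O(r^{-5}\ln r)$, as claimed.

## References

[1] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[2] J. E. Paullet and G. B. Ermentrout, SIAM J. Appl. Math. **54**, 1720 (1994).

[3] J. J. Bramburger, *Rotating wave solutions to lattice dynamical systems I: The anti-continuum limit*, arXiv:1603.02717.

[4] T. Hudson and C. Ortner, Arch. Ration. Mech. Anal. **213**, 887 (2014); R. Alicandro, L. De Luca, A. Garroni, and M. Ponsiglione, *ibid.* **214**, 269 (2014).

[5] V. Ehrlacher, C. Ortner, and A. V. Shapeev, arXiv:1306.5334; J. Braun, T. Hudson, and C. Ortner, arXiv:2108.04765.

[6] J. Braun, M. Buze, and C. Ortner, *The effect of crystal symmetries on the locality of screw dislocation cores*, arXiv:1710.07708.

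[7] L. A. S. Mól, A. R. Pereira, and A. S. T. Pires, Phys. Rev. B **66**, 052415 (2002).

[8] A. R. Pereira, L. A. S. Mól, S. A. Leonel, P. Z. Coura, and B. V. Costa, *Vortex behavior near a spin vacancy in 2D XY-magnets*, arXiv:cond-mat/0307245.

[9] G. M. Wysin, *Vortex-vacancy interactions in two-dimensional easy-plane magnets*, arXiv:cond-mat/0307448.

[10] O. Kapikranian and Yu. Holovatch, *Spin vortices and vacancies: interactions and pinning on a square lattice*, arXiv:1003.2534.

[11] J. Villain, J. Phys. (Paris) **36**, 581 (1975).

[12] B. P. Watson and P. L. Leath, Phys. Rev. B **9**, 4893 (1974).

[13] J. Cserti, G. Dávid, and A. Piróth, Am. J. Phys. **70**, 153 (2002).

[14] E. Clouet, C. Varvenne, and T. Jourdan, *Elastic modeling of point-defects and their interaction*, arXiv:1802.04062.

[15] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, New York, 1976).

[16] Y. Fukai and K. Uchiyama, Ann. Probab. **24**, 1979 (1996).
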